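\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\Ii{\mathcal I}
\newcommand\Oc{\mathcal O}
\newcommand\Pj{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}

\newtheorem*{serre}{Serre correspondence}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{case}[theorem]{Case}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Tyurin's conjecture on a general quintic threefold.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J60, 14J32}

\begin{abstract}
We find all Chern classes of stable rank 2 bundles on a general quintic hypersurface of $\Pj^4$, and we decide Tyurin's rigidity conjecture for each of them. Up to twist, the conjecture is true for exactly four pairs $(c_1,c_2)$, and for these every stable bundle is arithmetically Cohen--Macaulay. For every other pair it fails, even among bundles which do not extend to $\Pj^4$.
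\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the deformation theory of stable rank 2 bundles on a smooth quintic threefold $X\subset\Pj^4$, with no assumption on their cohomology. We use the following terminology.

\begin{definition}
Let $\E$ be a stable bundle on $X$. It is {\it arithmetically Cohen--Macaulay (ACM)} if $H^1(\E(k))=H^2(\E(k))=0$ for all $k$, and {\it infinitesimally rigid} if $H^1(\E\otimes\E^\vee)=0$. It {\it moves} if it belongs to a family of stable bundles, over an irreducible base, with infinitely many isomorphism classes.
\end{definition}

A bundle which moves is not infinitesimally rigid.

Since $\omega_X$ is trivial, moduli spaces of stable bundles on $X$ have expected dimension zero. By analogy with Clemens' conjecture on rational curves, Tyurin \cite{Tyu} conjectured that on a general quintic every stable rank 2 bundle is infinitesimally rigid. Chiantini and Madonna proved this for ACM bundles \cite{C-M}. In the same paper they report a counterexample of Ottaviani, the restriction of the Horrocks--Mumford bundle, and they leave the conjecture open for bundles which are not restrictions of bundles on $\Pj^4$.\smallskip

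This weaker form is also false, for an elementary reason.

\begin{example}\label{quartics}\rm
A general quintic $X$ contains two skew lines $L_1,L_2$ (\cite{Kat}). Take a point $p$ which lies neither on $X$ nor in the span of the lines. The planes $\langle L_i,p\rangle$ meet only at $p$, so the plane quartics $C_i$ residual to $L_i$ are disjoint. Put $C=C_1\cup C_2$. For $\lambda\in\CC^*$, the class $(1,\lambda)\in H^0(\Oc_C)$ gives a stable bundle
$$0\to\Oc_X\to\E_\lambda\to\Ii_C(1)\to0$$
with $c_1=1$ and $c_2=8$. As $C$ spans $\Pj^4$, we have $h^0(\E_\lambda)=1$. Hence $\E_\lambda$ determines the extension up to a scalar, so it determines $\lambda$. By lemma \ref{noext} below, no $\E_\lambda$ extends to a bundle on $\Pj^4$.
\end{example}

The question is then to find the Chern classes for which Tyurin's prediction is correct. Twisting, we may assume $c_1\in\{1,2\}$. The complete answer is the following:

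\begin{theorem}\label{main}
Let $X$ be a general quintic threefold and let $c_1\in\{1,2\}$.
\begin{enumerate}
\item $X$ carries a stable rank 2 bundle with Chern classes $(c_1,c_2)$ if and only if either $c_1=1$ and $c_2\geq4$ is even, or $c_1=2$ and $c_2\geq10$.
\item If $(c_1,c_2)$ is one of the pairs
$$(1,4),\qquad(1,6),\qquad(2,11),\qquad(2,12),$$
then every stable rank 2 bundle with these classes is ACM and infinitesimally rigid.
\item For every other pair allowed by {\rm(1)}, there is a stable rank 2 bundle with these classes which moves and is not the restriction of a bundle on $\Pj^4$.
\end{enumerate}
\end{theorem}

Thus Tyurin's conjecture holds for a pair $(c_1,c_2)$ exactly when the Chern classes force a stable bundle to be ACM. The proof also identifies the bundles of class $(2,11)$ with the rational normal quartics of $X$, so that there are $242467530000$ of them (corollary \ref{count}).\smallskip

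The main work is in part (2) and in the lower bounds of part (1). We restrict to a very general hyperplane section $S$, where Riemann--Roch provides sections. The Pl\"ucker relation among four sections has degree 4, so it is valid on all of $\Pj^3$, and this produces a matrix of linear forms which describes the bundle. We then lift the matrix to $\Pj^4$. The pair $(2,12)$ is the delicate one: for it the statement is false on some smooth quintics (example \ref{special}), and the obstruction is the behaviour of the Gauss map along the lines of $X$. For part (3) we use disjoint unions of subcanonical curves, as in the classical construction of instantons from skew lines (\cite{Har1}). Such unions were used on the quintic in \cite{B-H-M} to produce globally generated bundles.\smallskip

Rank 2 ACM bundles on the quintic are classified in \cite{C-M}; see \cite{M-R} and \cite{Fil} for their resolutions and for existence and counting problems. The question whether small Chern classes force the ACM property is studied in \cite{B-B-R} for cubic and quartic threefolds. For odd $c_1$, bundles of small degree on a very general quintic surface are described by Mestrano and Simpson \cite{M-S}, and our case \ref{odd} is close to their analysis; the bound $c_2\geq4$ also follows from the inequality of Li \cite{Li}. For an obstructed bundle on another Calabi--Yau threefold, see \cite{Tho}.

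Our results do not reach two harder problems of the subject, namely the rank conjecture of Buchweitz, Greuel and Schreyer \cite{B-G-S} and the number of pfaffian representations of a general quintic (\cite{Bea}).

\section{Generalities}
The ground field is $\CC$. Unless we say that it is general, $X\subset\Pj^4$ is any smooth quintic, with equation $f$. We identify $c_1$ with an integer and $c_2$ with its degree. For a rank 2 bundle $\E$ one has $\E^\vee=\E(-c_1)$ and
$$c_1(\E(k))=c_1+2k,\qquad c_2(\E(k))=c_2+5kc_1+5k^2.$$
We write $H^i_*(\E)=\bigoplus_kH^i(\E(k))$.

If $c_1\in\{1,2\}$, then $\E$ is stable if and only if $H^0(\E(-1))=0$. If $c_1=1$, Riemann--Roch gives $\chi(\E)=5-c_2/2$, so $c_2$ is even.\smallskip

We need two standard forms of the link between bundles and subschemes of codimension 2 (see \cite{Har1}, \cite{O-S-S}).

\begin{serre}
{\rm(a)} Let $C\subset X$ be an $e$-subcanonical curve, that is, a locally complete intersection curve with $\omega_C=\Oc_C(e)$. Then $\mathrm{Ext}^1(\Ii_C(e),\Oc_X)=H^0(\Oc_C)$, and a nowhere vanishing class gives a rank 2 bundle
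\begin{equation}\label{serre}
0\to\Oc_X\to\E\to\Ii_C(e)\to0
\end{equation}
with $c_1=e$ and $c_2=\deg C$. Every section vanishing in codimension 2 arises in this way, and $\E$ is ACM if and only if $C$ is.

{\rm(b)} Let $Y\subset\Pj^3$ be a smooth surface with $\omega_Y=\Oc_Y(\kappa)$ and let $Z\subset Y$ be finite. Extensions of $\Ii_Z(c)$ by $\Oc_Y$ correspond to elements of $H^1(\Ii_Z(c+\kappa))^*$, that is, to functionals on $H^0(\Oc_Z(c+\kappa))$ which vanish on all forms of degree $c+\kappa$. The extension is locally free if and only if the functional generates $\omega_Z$.
\end{serre}

In the rest of this section $\E$ is a stable rank 2 bundle with $c_1\in\{1,2\}$. Let $H=\{h=0\}$ be a very general hyperplane and put
$$S=X\cap H,\qquad G=\E|_S.$$
By the Noether--Lefschetz theorem, $\mathrm{Pic}(S)$ is generated by $\Oc_S(1)=\omega_S$. In particular every curve on $S$ has degree divisible by 5. Serre duality and Riemann--Roch on $S$ read
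\begin{equation}\label{rr}
\begin{aligned}
H^i(G(k))^*&=H^{2-i}(G(1-c_1-k)),\\
\chi(G)&=10+\tfrac52c_1(c_1-1)-c_2.
\end{aligned}
\end{equation}

\begin{lemma}\label{half}
The image $M$ of $H^1_*(\E)\to H^1_*(G)$ has half the length of $H^1_*(G)$. If $M_k=0$ for all $k\leq k_0$, then $H^1(\E(k))=0$ for all $k\leq k_0$. In particular, if $H^1_*(G)=0$ then $\E$ is ACM.
\end{lemma}
\begin{proof}
$M$ is the cokernel of $h$ on $H^1_*(\E)$, while $H^1_*(G)/M$ is the kernel of $h$ on $H^2_*(\E)$. These have the same length by Serre duality on $X$. If $M_k=0$, then $H^1(\E(k-1))\to H^1(\E(k))$ is surjective, and these groups vanish for $k\ll0$. The last statement follows by duality.
\end{proof}

The next lemma is proved by the standard construction of Grauert, M\"ulich and Barth.

\begin{lemma}\label{restr}
$H^0(G(-1))=0$.
\end{lemma}
\begin{proof}
Otherwise let $k\geq1$ be maximal such that $G(-k)$ has a non-zero section for general $H$. For very general $H$ this section vanishes on a finite scheme $Z$, and
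$$0\to\Oc_S\to G(-k)\to\Ii_Z(m)\to0,\qquad m=c_1-2k\leq0.$$
If $Z$ is empty, then $G$ splits, $\E$ is ACM, and the section lifts to $X$, against stability. Hence $Z\neq\emptyset$ and $h^0(G(-k))=1$.

As $H$ varies, these sections define a saturated rank 1 subsheaf of the pull-back of $\E(-k)$ to the incidence variety $\{(x,H):x\in X\cap H\}$. By stability it is not the pull-back of a subsheaf of $\E(-k)$. The relative tangent bundle of the incidence variety over $X$ restricts on $S$ to $\Omega_H(1)|_S$. So the descent lemma (\cite{O-S-S}, Ch.~II, Lemma 2.1.2) yields a non-zero map $\Omega_H(1)|_S\to\Ii_Z(m)$, that is, a section of $T_H(m-1)|_S$ vanishing on $Z$. By the Euler sequence, $m=0$ and $Z$ is one reduced point. But then $H^1(\Ii_Z(1))=0$, so the extension above splits and is not locally free.
\end{proof}

\begin{remark}\label{wedge}\rm
It follows that every non-zero $s\in H^0(G)$ has a finite 0-locus. Hence the kernel of $\wedge s:G\to\Oc_S(c_1)$ is $\Oc_S\cdot s$, and $s\wedge s'\neq0$ whenever $s,s'\in H^0(G)$ are linearly independent.
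\end{remark}

\section{Stable bundles of small degree on a quintic threefold}

{\it In this section $X$ is any smooth quintic, $\E$ is a stable rank 2 bundle on $X$ with $c_1\in\{1,2\}$, and $S$, $G$ are as above.}

\begin{case}\label{odd}
If $c_1=1$ and $c_2\leq6$, then $c_2\in\{4,6\}$ and $\E$ is ACM.
\end{case}
\begin{proof}
By (\ref{rr}), $h^2(G)=h^0(G)$ and $2h^0(G)\geq10-c_2\geq4$. A section gives
$$0\to\Oc_S\to G\to\Ii_Z(1)\to0,$$
where $Z$ has length $c_2$ and is not empty, by lemma \ref{restr}. A second section shows that $Z$ lies in a plane $P$. The extension class is a functional $\xi$ on $H^0(\Oc_Z(2))$ which vanishes on quadrics and generates $\omega_Z$. The same functional defines a bundle on the plane:
$$0\to\Oc_P\to F\to\Ii_{Z,P}(5)\to0.$$
Since $25>4c_2$, the bundle $F$ is not semistable, so $H^0(F(-3))\neq0$.

If $H^0(F(-4))\neq0$, then $Z$ lies on a line. This line is not in $S$, so $c_2\leq5$, and $\xi\neq0$ gives $c_2\geq4$. By parity, $c_2=4$. If $H^0(F(-4))=0$, a section of $F(-3)$ has a finite 0-locus, of length $c_2(F(-3))=c_2-6$. Then $c_2=6$ and $F=\Oc_P(3)\oplus\Oc_P(2)$.

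So $Z$ is a complete intersection in $H$, of type $(1,1,4)$ or $(1,2,3)$. In both cases the canonical module $\bigoplus_jH^1(\Ii_Z(j))^*$ is cyclic, with generator in $H^1(\Ii_Z(2))^*$; hence it is generated by $\xi$. Now $H^1(G(k))$ is dual to the cokernel of
$$\cdot\,\xi:H^0(\Oc_S(1-k))\to H^1(\Ii_Z(k+1))^*.$$
Therefore $H^1_*(G)=0$, and we apply lemma \ref{half}.
\end{proof}

For $c_1=2$ the relevant bundles are kernels of matrices of linear forms, whose properties we record first. Let $Y$ be either $S\subset H$ or $X\subset\Pj^4$, and let $R$ be the coordinate ring of the ambient space. Let $A$ be a $2\times4$ matrix of linear forms of $R$ which drops rank in codimension 3. Its cokernel $N$ is resolved by the Buchsbaum--Rim complex:
\begin{equation}\label{br}
0\to R(-3)^2\to R(-2)^4\to R^4\xrightarrow{A}R(1)^2\to N\to0.
\end{equation}
Thus $N$ is Cohen--Macaulay of codimension 3, with Hilbert series
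$$(2t^{-1}+2)/(1-t)^{\dim N}.$$
For a subquotient of $N$, we write $\deg$ for its multiplicity in dimension $\dim N$. So $\deg N=4$, and a submodule of $N$ of degree 0 is zero. We write $\overline{fN}$ for the saturation of $fN$ in $N$.

\begin{lemma}\label{matrix}
Let $\F^\vee$ be the kernel of $A:\Oc_Y^4\to\Oc_Y(1)^2$. If it is locally free, then $H^0(\F(-1))=0$ and
$$c_1(\F)=2,\qquad c_2(\F)=11+\deg(fN),\qquad H^1_*(\F^\vee)=\overline{fN}/fN.$$
When $Y=X$, the kernel is locally free provided that the sheaf associated with $N/fN$ has no closed associated points.
\end{lemma}
\begin{proof}
The cokernel of $A$ on $Y$ is the sheaf associated with $N/fN$, and it is supported in codimension at least 2. This gives $c_1(\F)=2$ and $c_2(\F)=15-\deg(N/fN)=11+\deg(fN)$. Since $H^1_*(\Oc_Y)=0$, the module $H^1_*(\F^\vee)$ is the largest submodule of finite length of $N/fN$. By (\ref{br}), $A$ has no linear syzygies over $R$, hence none modulo the quintic $f$; so $H^0(\F^\vee(1))=0$. Under the last hypothesis the cokernel has projective dimension at most 2 over $\Oc_X$.
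\end{proof}

From now on in this section $c_1=2$. By (\ref{rr}) and lemma \ref{restr},
\begin{equation}\label{sections}
h^0(G)=15-c_2+h^1(G),\qquad h^1(G(k))=h^1(G(-1-k)).
\end{equation}

\begin{lemma}\label{three}
If $c_2=12$ and $h^0(G)=3$, then $\E$ is ACM.
\end{lemma}
\begin{proof}
By (\ref{sections}), $H^1(G)=H^1(G(-1))=0$. If $H^1_*(G)\neq0$, there is therefore a largest $k\leq-2$ with $H^1(G(k))\neq0$. The Euler sequence
$$0\to G(k)\to G(k+1)^4\to G(k)\otimes T_H\to0$$
shows that $G(k)\otimes T_H$ has a non-zero section. After multiplying by a form, we obtain a non-zero map $\varphi:\Omega_H(2)|_S\to G$. The source is generated by the 6-dimensional space $W=H^0(\Omega_H(2))$.

If $\varphi$ has rank 1, then $\varphi(W)$ has dimension 1, by remark \ref{wedge}. So the image of $\varphi$ is $\Oc_S$, which is impossible since $H^0(T_H(-2)|_S)=0$. If $\varphi$ has rank 2, its kernel is a line bundle $\Oc_S(m)$, and $m\leq0$ because $H^0(\Omega_H(1)|_S)=0$. Then $h^0(G)\geq5$, again a contradiction.
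\end{proof}

\begin{lemma}\label{four}
Let $V\subset H^0(G)$ have dimension 4. Then either $c_2=10$, or the map $G^\vee\to V^*\otimes\Oc_S$ identifies $G^\vee$ with the kernel of a $2\times4$ matrix $A$ of linear forms which drops rank in codimension 3 in $H$.
\end{lemma}
\begin{proof}
Let $s_1,\dots,s_4$ be a basis of $V$. The products $q_{ij}=s_i\wedge s_j$ are quadrics of $H$. The relation
$$q_{12}q_{34}-q_{13}q_{24}+q_{14}q_{23}=0$$
holds on $S$ and has degree less than 5, so it holds on $H$. By remark \ref{wedge}, the kernel of $\Lambda^2V\to H^0(\Oc_H(2))$ contains no non-zero decomposable element, so it has dimension at most 1. Thus the $q_{ij}$ span a space of dimension at least 5 and have no common factor. An irreducible curve in their common 0-locus $B$ has degree at most 4. Hence $B\cap S$ is finite.

On $H\setminus B$, the $q_{ij}$ are the Pl\"ucker coordinates of a rank 2 quotient bundle of $V\otimes\Oc$ with determinant $\Oc(2)$, which agrees with $G$ on $S\setminus B$. Let $\G$ be its reflexive extension to $H$. The map $V\otimes\Oc_H\to\G$ has a reflexive kernel $\K$ with $c_1(\K)=-2$. Its cokernel is supported on $B$; let $b\geq0$ be the multiplicity of this cokernel in dimension 1. By the Whitney formula,
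$$c_2(\K)+c_2(\G)+b=4.$$

Since $H^0(\K)=0$, the sheaf $\K(1)$ is semistable, with $c_1=0$. Hence $c_2(\K)-1=c_2(\K(1))\geq0$, and equality holds only when $\K(1)$ is trivial (\cite{Har2}). In particular $c_2(\G)\leq3$.

Next, $H^0(\G(-1))=0$. Indeed a non-zero section, divided by the largest possible power of $f$, would restrict to a non-zero section of a negative twist of $G$. So a non-zero section of $\G$ vanishes on a Cohen--Macaulay curve $\Gamma$ of degree $c_2(\G)$, contained in no plane. Thus $c_2(\G)\geq2$.

If $c_2(\G)=2$, then $p_a(\Gamma)\leq-1$. By \cite{Har2}, Theorem 4.1 and Proposition 2.6, the number $c_3(\G)=2p_a(\Gamma)+2$ is the length of $\mathcal Ext^1(\G,\Oc_H)$. So $\G$ is locally free, $G=\G|_S$ and $c_2=10$.

If $c_2(\G)=3$, then $\K=\Oc_H(-1)^2$ and $b=0$. Let $A$ be the transpose of $\K\to V\otimes\Oc_H$. Outside a finite set the cokernel of this inclusion is $\G$ and is locally free, so $A$ has rank 2 there. The reflexive sheaves $G^\vee$ and $\ker(A|_S)$ agree outside a finite set, hence everywhere.
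\end{proof}

\begin{case}\label{eleven}
If $c_1=2$ and $c_2\leq11$, then either $c_2=10$, or $c_2=11$ and $\E$ is ACM.
\end{case}
\begin{proof}
By (\ref{sections}), $h^0(G)\geq4$. If $c_2\neq10$, lemmas \ref{four} and \ref{matrix} give $c_2=11+\deg(fN)$. Then $c_2=11$ and $fN=0$, so $H^1_*(G)=0$.
\end{proof}

For $c_2=12$ we have to go back from the surface to the threefold.

\begin{lemma}\label{lift}
Assume that $c_2\neq10$, $h^0(G)=4$ and $H^1(\E(-1))=0$. Then $\E^\vee$ is the kernel on $X$ of a $2\times4$ matrix of linear forms which drops rank in codimension 3 in $\Pj^4$.
\end{lemma}
\begin{proof}
Restriction identifies $H^0(\E)$ with $V=H^0(G)$. Each row of the matrix of lemma \ref{four} is a linear relation $\sum l_is_i=0$ on $S$. On $X$ it becomes $\sum l_is_i=hs'$ with $s'\in V$, which is again a linear relation among the $s_i$. We obtain a matrix $A$ on $\Pj^4$ which restricts to the given one, so it drops rank in codimension 3. The map $\E^\vee\to\ker(A|_X)$ is an injection of rank 2 reflexive sheaves with the same determinant, hence an isomorphism.
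\end{proof}

Let $L=\{x_1=x_2=x_3=0\}$ be a line of $X$, with coordinates $u,v$, and write
\begin{equation}\label{gauss}
f\equiv x_1g_1+x_2g_2+x_3g_3\pmod{(x_1,x_2,x_3)^2},
\end{equation}
where the $g_i$ are quartics in $u,v$. We call $L$ {\it special} if the $g_i$ satisfy a non-zero quadratic equation, that is, if the Gauss map of $X$ sends $L$ into a conic.

\begin{case}\label{twelve}
If $c_1=2$ and $c_2=12$, then either $\E$ is ACM or $X$ contains a special line.
\end{case}
\begin{proof}
By (\ref{sections}) and lemma \ref{three} we may assume that $h^0(G)\geq4$.\smallskip

{\it The cohomology of $G$.} Lemmas \ref{four} and \ref{matrix} give a module $N$ of dimension 1, with $\deg(fN)=1$ and $H^1_*(G^\vee)=\overline{fN}/fN$. The modules $\overline{fN}$ and $N/\overline{fN}$ have positive depth and degrees 1 and 3, so their graded pieces have dimensions at most 1 and 3. Since $\dim N_k=4$ for $k\geq0$, we get $\dim\overline{fN}_k=1$ for $k\geq0$. On the other hand, $(fN)_k\neq0$ exactly when $k\geq4$. As $h^1(G^\vee(k))=h^1(G^\vee(3-k))$, we conclude that
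$$h^1(G^\vee(k))=1\ \text{ for }0\leq k\leq3,\qquad h^1(G^\vee(k))=0\ \text{ otherwise}.$$
A general linear form is injective on $\overline{fN}$. So the only graded submodule of length 2 of $H^1_*(G^\vee)$ is the part in degrees 2 and 3. Lemma \ref{half} now gives
\begin{equation}\label{start}
H^1(\E^\vee(k))=0\ \text{ for }k\leq1,\qquad H^1(\E^\vee(2))\neq0.
\end{equation}
In particular $H^1(\E(-1))=0$. Also $h^0(G)=4$, by (\ref{sections}).\smallskip

{\it The line.} Lemma \ref{lift} applies. From now on $A$ is the matrix on $\Pj^4$ and $N$ is its cokernel, which has depth 2. Again $\deg(fN)=1$. So the sheaf associated with $fN$ is pure of dimension 1 and degree 1, and it equals $\Oc_L(m)$ for some line $L$ and some integer $m$. Because $N$ has depth 2, we have $\overline{fN}=H^0_*(\Oc_L(m))$. Hence
$$H^1(\E^\vee(k))=H^0(\Oc_L(m+k))\qquad\text{for }k\leq3,$$
and (\ref{start}) forces $m=-2$.

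Multiplication by $f$ therefore induces a surjection $\Oc_L(1)^2\to\Oc_L(3)$ which kills the columns of $A|_L$. It is given by two coprime binary quadrics, and these have no linear syzygy. Thus $A$ vanishes identically on $L$.\smallskip

{\it The conic.} Take coordinates with $L=\{x_1=x_2=x_3=0\}$. The entries of $A$ involve only the $x_i$. So $N=N'\otimes\CC[u,v]$, where $N'=N'_{-1}\oplus N'_0$ is a module over $\CC[x_1,x_2,x_3]$ whose two pieces have dimension 2. Since $\deg(N/fN)=3$, the line $L$ lies in $X$. Let $B_i:N'_{-1}\to N'_0$ be multiplication by $x_i$. With the notation (\ref{gauss}), $f$ acts on $N$ through the $2\times2$ matrix $\sum g_iB_i$, whose generic rank is $\deg(fN)=1$. Hence $(g_1,g_2,g_3)$ is a zero of the quadratic form $\det(\sum t_iB_i)$.

This form is not zero. Otherwise the $B_i$ would span a space of singular $2\times2$ matrices, so they would have either their images in a common line, or a common kernel. The first is impossible because $N'$ is generated in degree $-1$. The second is impossible because, by (\ref{br}), the socle of $N'$ lies in degree 0. So $L$ is special.
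\end{proof}

The second alternative really occurs.

\begin{example}\label{special}\rm
Let $f=x_1u^4+x_2u^2v^2+x_3v^4+f'$, with $f'$ a general quintic in $(x_1,x_2,x_3)^2$. Then $X$ is smooth along $L$, and elsewhere by Bertini's theorem. Take
$$A=\begin{pmatrix}x_1&x_2&x_3&0\\0&x_1&x_2&x_3\end{pmatrix}.$$
If $\epsilon_1,\epsilon_2$ are the generators of $N$, then $x_1\epsilon_2,x_2\epsilon_2$ is a basis of $N'_0$. With $w=u^2x_1\epsilon_2+v^2x_2\epsilon_2$ one finds $f\epsilon_1=-v^2w$ and $f\epsilon_2=u^2w$. So $N/fN$ defines a locally free sheaf on $\mathrm{Proj}\,\CC[u,v]$. Lemma \ref{matrix} gives a stable bundle with $c_1=2$ and $c_2=12$, whose module $H^1_*$ is a twist of $\CC[u,v]/(u^2,v^2)$.
\end{example}

\begin{lemma}\label{nospecial}
A general quintic contains no special line.
\end{lemma}
\begin{proof}
The pairs $(L,X)$ with $L\subset X$ form an irreducible variety of dimension 125, which is the dimension of the space of quintics. Being special is a closed condition on it. It is a proper condition, since $u^4,u^3v,v^4$ satisfy no quadratic equation.
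\end{proof}

\section{Disconnected curves and the proof of the main theorem}

We begin with the reason why our bundles do not come from $\Pj^4$.

\begin{lemma}\label{noext}
Let $C\subset X$ be a disjoint union of at least two $e$-subcanonical ACM curves, with $e\leq4$. Then a bundle $\E$ as in {\rm(\ref{serre})} is not the restriction of a bundle on $\Pj^4$.
\end{lemma}
\begin{proof}
Suppose that $\E=\F|_X$. For $k\leq-5$, the space $H^1(\E(k))=H^1(\Ii_C(e+k))$ is a quotient of $H^0(\Oc_C(e+k))=0$. So $H^1(\F(k-5))\to H^1(\F(k))$ is surjective for all $k\leq-5$, and $H^1(\F(-5))=0$.

The section of $\E$ therefore lifts to $\F$. Its 0-locus is a locally complete intersection surface $T$ with $T\cap X=C$. Any two surfaces of $\Pj^4$ meet, so $T$ is connected. Being Cohen--Macaulay, it is connected in codimension 1 (\cite{Har3}). Now $X$ cuts a connected curve on each irreducible component of $T$, and it meets every curve along which two components intersect. Hence $C$ is connected, a contradiction.
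\end{proof}

\begin{proposition}\label{move}
Let $e\in\{2,3\}$ and let $C_0\subset X$ be an $e$-subcanonical ACM curve of degree at least 3. For every $m\geq1$ there is a stable bundle with
$$c_1=e,\qquad c_2=\deg C_0+5(e-1)m,$$
which moves and is not the restriction of a bundle on $\Pj^4$.
\end{proposition}
\begin{proof}
Let $\Sigma=\{l=g=0\}$ be a general complete intersection of type $(1,e-1)$. It misses any given curve, and $D=\Sigma\cap X$ is an $e$-subcanonical ACM curve of degree $5(e-1)$ which determines $\Sigma$. These curves form an irreducible family of dimension $\nu$, with $\nu=6$ for $e=2$ and $\nu=13$ for $e=3$.

Fix a disjoint union $C'$ of $C_0$ and $m-1$ such curves. For $\Sigma$ disjoint from $C'$ and $\lambda\in\CC^*$, put $C=C'\cup D$. Let $\E_{D,\lambda}$ be the bundle given by the class which equals 1 on $C'$ and $\lambda$ on $D$. Lemma \ref{noext} applies to it.

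A hyperplane containing $\Sigma$ contains no component of $C'$, because a curve and a surface of $\Pj^3$ always meet. So $H^0(\E_{D,\lambda}(1-e))=H^0(\Ii_C(1))=0$, and the bundle is stable.

A general hyperplane section of $C'$ has length at least 3, so it imposes at least $j+1$ conditions on forms of degree $j\leq2$. Consequently $C'$ imposes at least $\binom{e+1}2$ conditions on forms of degree $e-1$, and as many on their multiples by $l$. The space $H^0(\Ii_D(e))$ contains these multiples, and it has dimension 9 for $e=2$ and 19 for $e=3$. It follows that
$$\dim\Pj(H^0(\E_{D,\lambda}))=h^0(\Ii_C(e))\leq\nu.$$
A bundle, together with a section up to scalars, determines the 0-locus and the extension class up to scalars. So the pairs $(D,\lambda)$ which give a fixed bundle form a set of dimension at most $\nu$. All pairs form a family of dimension $\nu+1$. Hence the bundles move.
\end{proof}

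It remains to find enough curves $C_0$. The following argument is the one used in \cite{C-C-G}.

\begin{lemma}\label{ci}
If $1\leq d_1,d_2,d_3\leq4$, a general quintic contains a complete intersection curve of type $(d_1,d_2,d_3)$.
\end{lemma}
\begin{proof}
We show that the map $(a_i,b_i)\mapsto\sum_{i=1}^3a_ib_i$ is dominant, where $\deg a_i=d_i$ and $\deg b_i=5-d_i$. The image of its differential is the part of degree 5 of the ideal of the six forms. Take for $a_1,b_1,a_2,b_2,a_3$ powers of the five variables. The quotient $Q$ by these five forms has socle degree $5+d_3$. By Stanley's theorem \cite{Sta}, multiplication by the $(5-d_3)$-th power of a general linear form is an isomorphism $Q_{d_3}\to Q_5$. Take this power for $b_3$.
\end{proof}

\noindent{\bf Proof of theorem \ref{main}.}\par\smallskip
The conditions in (1) are necessary, by the parity of $c_2$ and by cases \ref{odd} and \ref{eleven}. For the four pairs of (2), every stable bundle is ACM, by cases \ref{odd}, \ref{eleven}, \ref{twelve} and lemma \ref{nospecial}. Every stable rank 2 ACM bundle on a general quintic is infinitesimally rigid (\cite{C-M}, Theorem 1.3), so (2) follows. We now construct the bundles required by (1) and (3).\smallskip

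\noindent{\bf Case $c_1=2$.}\par
A complete intersection of type $(2,2,3)$ is 2-subcanonical and non-degenerate, so it gives a stable bundle with $c_2=12$. A general quintic contains a rational normal quartic (\cite{Kat}, \cite{J-K}), which is defined by the minors of a $2\times4$ Hankel matrix $A$. For this matrix $fN=0$, so lemma \ref{matrix} gives a stable ACM bundle with $c_2=11$. Its non-zero sections vanish on ACM curves of degree 11.

The complete intersections of types $(1,1,5)$, $(1,2,4)$, $(1,3,3)$ are also 2-subcanonical. So we have curves $C_0$ of degrees
$$5,\quad8,\quad9,\quad11,\quad12.$$
The numbers $\deg C_0+5m$ with $m\geq1$ are 10 and all integers $\geq13$. We conclude by proposition \ref{move}.\smallskip

\noindent{\bf Case $c_1=1$.}\par
Complete intersections of types $(1,1,4)$ and $(1,2,3)$ give stable bundles with $c_2=4$ and $c_2=6$. The value $c_2=8$ is example \ref{quartics}.

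Let $\E$ be the bundle of a plane quartic. By (\ref{serre}), $h^0(\E)=3$ and $h^0(\E(1))=14$. A section of $\E(1)$ which vanishes on a divisor is the product of a linear form and a section of $\E$, and these products form a cone of dimension at most 7. So a general section of $\E(1)$ vanishes on a 3-subcanonical ACM curve of degree 14. Together with the complete intersections of types $(1,2,5)$, $(1,3,4)$, $(2,2,4)$, $(2,3,3)$, we have 3-subcanonical curves $C_0$ of degrees
$$10,\quad12,\quad14,\quad16,\quad18.$$
Twisting the bundles of proposition \ref{move} by $-1$, we get $c_1=1$ and $c_2=\deg C_0+10(m-1)$. These are all the even numbers $\geq10$.\qed\medskip

The outcome is summarized in the following table:
$$\begin{array}{c|c|l}
c_1&c_2&\text{stable rank 2 bundles on a general quintic}\\ \hline
1&\text{odd, or }\leq2&\text{none}\\
1&4,\ 6&\text{all ACM and rigid}\\
1&\text{even},\ \geq8&\text{some move}\\ \hline
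2&\leq9&\text{none}\\
2&10&\text{some move}\\
2&11,\ 12&\text{all ACM and rigid}\\
2&\geq13&\text{some move}
\end{array}$$

\begin{corollary}\label{count}
On a general quintic, the stable rank 2 bundles with $c_1=2$ and $c_2=11$ correspond bijectively to the rational normal quartics. Their number is $242467530000$.
\end{corollary}
\begin{proof}
Such a bundle $\E$ is ACM with $h^0(G)=4$, so lemma \ref{lift} gives a matrix $A$, and $fN=0$ by lemma \ref{matrix}. The rows of $A$ are a basis of the linear relations among the sections of $\E$. Thus $\E$ and the orbit of $A$ under $GL_2\times GL_4$ determine each other. The orbit has dimension 19, since $\E$ is simple.

The annihilator of $N$ is the ideal $I_2(A)$ of maximal minors (\cite{B-E}), and by the Eagon--Northcott complex this ideal contains a 105-dimensional space of quintics. So the pairs $(A,f)$ with $fN=0$ form an irreducible variety of dimension $40+105=126+19$. A proper closed invariant subset cannot contain a 19-dimensional orbit over a general $f$. Hence, for general $f$, every $A$ which occurs is equivalent to the Hankel matrix of a rational normal quartic of $X$. Conversely, each such curve determines its Hankel matrix up to equivalence, and gives a bundle as in the proof above.

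The rational curves of degree 4 on a general quintic are smooth, non-degenerate and infinitesimally rigid (\cite{Kat}, \cite{J-K}). Their number was computed by Kontsevich \cite{Kon}.
\end{proof}

\begin{remark}\rm
The pfaffian representations of a general quintic give rigid ACM bundles which, after a twist, have $c_1=2$ and $c_2=15$ (\cite{Bea}, \cite{C-M}). By theorem \ref{main}, the same moduli space also has components of positive dimension. These must be taken into account in any attempt to read the number of pfaffian representations from an invariant of the whole moduli space.
\end{remark}

We end by showing that the finiteness of the list in theorem \ref{main}\,(2) is not peculiar to the quintic.

\begin{proposition}
Let $Y$ be a smooth projective threefold with $\omega_Y=\Oc_Y$, whose Picard group is generated by an ample class $\Theta$. Up to twist, all but finitely many of the pairs $(c_1,c_2\cdot\Theta)$ realized by stable rank 2 bundles on $Y$ are realized by a stable bundle which moves.
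\end{proposition}
\begin{proof}
Fix $c_1\in\{1,2\}$. For each residue of $c_2\cdot\Theta$ modulo $2\Theta^3$ which occurs, choose one bundle. Take $e\equiv c_1\pmod2$ so large that the twists of these finitely many bundles with first Chern class $e$ have sections vanishing on smooth curves $C_0$.

General complete intersections of type $(a,b)$, with $a+b=e$ and $a,b$ close to $e/2$, are $e$-subcanonical of degree $ab\,\Theta^3$. The two largest values of $ab$ differ by 1 or 2. So, adding such curves disjointly to $C_0$, we reach every large degree in its residue class, by a curve $C$ with many components. Each general component imposes a new condition on any non-zero linear system. Hence, for large degree, $H^0(\Ii_C(j))=0$ for all $j\leq e$.

The Serre correspondence applies on $Y$ by Kodaira vanishing. It gives stable bundles with a single section, which move with the extension class as in example \ref{quartics}. Since $c_2\cdot\Theta$ is bounded below by Bogomolov's inequality, only finitely many values are left.
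\end{proof}

\end{document}
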